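# Autonomous Bursting in a Homoclinic System with a Two-Pole Filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-pass feedback has been reported to turn homoclinic spiking into bursting when the filter has at least three poles. We prove that two poles suffice, and that one does not, for systems that pass from rest to periodic spiking across a narrow window, whatever chaos the window contains. The delayed escape from the saddle focus restores the energy dissipated by the filter. Noise is not needed. In exponentially weak noise of amplitude $\sigma$, the burst period is asymptotically an explicit multiple of $\theta^{-4/5}[\ln(1/\sigma)]^{1/5}$, where $\theta$ is the cutoff. The hypotheses are verified for the six-variable CO$_2$ laser model in a relaxation regime.

PACS numbers: 05.45.-a; 42.65.Sf; 05.40.-a.

Lasers, chemical reactors and excitable cells often group their spikes into bursts separated by silent intervals. Following Rinzel [1], this behavior is analyzed by freezing the slow variables and averaging over the attractors of the fast ones. One slow variable is enough if rest and spiking coexist; otherwise more are needed [1,2]. The simplest slow subsystem is a chain of $n$ low-pass stages,

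$$
\dot X=F(X,b),\qquad \dot y_j=\theta\,(y_{j-1}-y_j)\quad(1\le j\le n),\qquad y_0=u(X),\quad b=y_n. \tag{1}
$$

Here $X$ generates the spikes, $u$ is its amplified and offset output, and $b$ is the bias.

Meucci, Di Garbo, Allaria and Arecchi [3] showed that such a loop converts the Shilnikov chaos of a CO$_2$ laser [4,5] into bursts, with a frequency proportional to $\theta$. They had to cascade two second-order filters, and they report that their model needs at least three poles. Later single-pole schemes rely on coexistence of rest and spiking or on noise [6,7].

Averaging suggests that three is indeed the minimum. Take $n=2$ and $\tau=\theta t$. A single-valued mean response $\bar u(b)$ gives $b''+2b'+b=\bar u(b)$, a damped particle in a potential, which cannot keep oscillating.

Here we prove that two poles nevertheless sustain bursting, and we compute the period. The mechanism is the delayed loss of stability of a focus. This delay [8,9] and its shortening by noise [9,10] are classical. Its role in bursting was studied in [11], and Izhikevich [2] noted that it can replace bistability as a source of hysteresis. Our contribution is to show that it overcomes the filter damping for all time, across an arbitrary chaotic window, and to derive the resulting period law.

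The first two hypotheses below idealize an observation of [3]: shifting the bias by $\pm1\%$ changes chaos into periodic spiking or rest. Let $F$ and $u$ be smooth, and let $L\ge1$ and $0<w<r\le1$. Noise is modeled by jumps $\sigma\zeta_k\mathbf e$ of $X$ at times $k=1,2,\dots$, where $\mathbf e$ is a fixed vector and the $\zeta_k$ are independent and uniform in $[-1,1]$.

**(H1)** The bias ranges over a compact interval $I$, with $[-r,r]\subset I\subset[-L,L]$. The field $F$ points strictly into a compact region $Q(b)$, which has piecewise smooth boundary and satisfies $u(Q(b))\subset I$. This region contains an equilibrium $S(b)$, and both depend smoothly on $b$.

**(H2)** For $b\le-w$, $S$ is linearly stable and attracts $Q$. For $b\ge w$, $S$ is hyperbolic and unstable, $\mathbf e$ is not in its stable eigenspace, and there is a linearly stable cycle $\Gamma(b)$. The only complete orbits in $Q$ are then $S$, $\Gamma$ and orbits from $S$ to $\Gamma$.

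**(H3)** The resting output $u_r(b)=u(S(b))$ is at least $1/L$. The mean $u_s(b)$ of $u$ over $\Gamma(b)$ is at most $-1/L$. We put $m_+=u_r(0)$ and $m_-=-u_s(w)$.

**(H4)** For $|b|\le r$, the rightmost eigenvalues at $S$ are a simple complex pair with real part $\alpha(b)$, and all others are stable. Moreover $|\alpha(b)-\alpha'b|\le L\alpha'b^2/r$, with $\alpha'>0$. In affine coordinates $Z$ centered at $S(0)$, the fast equation reads $E\dot Z=f(Z,b/r)$, where $E$ is a constant invertible matrix with $\|E\|\le L/(\alpha'r)$. The functions $f$ and $u$ are analytic and bounded by $L$ for complex $|Z|,|b/r|<1$, and $\|\partial_Zf(0,0)^{-1}\|\le L$.

Hypothesis (H4) describes an ordinary analytic Hopf point and names its bias scale $r$. Nothing is assumed about the attractors in the window $|b|<w$.

A *pause* is a stay of $b$ below $-w$. A *burst* is the part of a stay above $w$ during which $X$ follows $\Gamma(b)$, so that it spikes regularly. The system *bursts* if pauses and bursts alternate forever, each lasting at least a time of order $1/\theta$.

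Given $\kappa>0$, define

$$
v_*=\Big(\frac{9m_+^2m_-^2\kappa}{8\alpha'}\Big)^{1/5},\qquad
\delta=\Big(\frac{2\kappa v_*}{\alpha'}\Big)^{1/2}=\frac{4v_*^3}{3m_+m_-},\qquad a=\frac{v_*^2}{2m_+}. \tag{2}
$$

We require the window to be narrow, in the sense that

$$
w\le\eta_0\delta,\qquad \delta\le\eta_0r,\qquad u_r,\ u_s\ \text{vary by at most }\eta_0\text{ on }|b|\le\sqrt\delta . \tag{3}
$$

Initial data always satisfy $y_j\in I$ and $X\in Q(b)$. For small $\theta$ and $\sigma$ these conditions persist.

**Theorem 1.** *For every $L$ and $\eta>0$ there is $\eta_0>0$ such that, under (H1)–(H4) and (3), the following holds for all sufficiently small $\theta$.*

*(a) Let $n=2$, $0\le\sigma\le e^{-\kappa/\theta}$ and $b(0)\le-a/2$. The system bursts, almost surely if $\sigma>0$ and for almost every initial condition if $\sigma=0$.*

*(b) Suppose also that $\sigma=e^{-\kappa/\theta}$, $b(0)\ge-2a$ and $|y_1(0)-y_2(0)|\le v_*$. Discard a number of initial cycles independent of $\theta$. With probability at least $1-e^{-c_1/\theta}$, where $c_1>0$ is independent of $\theta$, each of the next $e^{c_1/\theta}$ cycles has a burst of length $2v_*/(m_-\theta)$, a pause of length $2v_*/(m_+\theta)$, and period*

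$$
T=2\Big(\frac1{m_+}+\frac1{m_-}\Big)\Big(\frac{9m_+^2m_-^2}{8\alpha'}\ln\frac1\sigma\Big)^{1/5}\theta^{-4/5}, \tag{4}
$$

*all within relative error $\eta$.*

*(c) For $n=1$ and small $\sigma\ge0$, no solution bursts.*

In the proof, $c$ and $C$ are positive constants depending only on $L$. The constant $C_F$ may depend on the system, but not on $\theta$, $\sigma$ or the radius $\rho$ below. The symbol $o(1)$ refers to letting first $\theta,\sigma\to0$ and then $\eta_0\to0$. We begin with the motion outside the window.

**Lemma 1.** *For each small $\rho>0$ there is a time $T_\rho$ with the following properties, for small $\theta$ and $\sigma$.*

*After the first $T_\rho$ time units of a pause, $X$ is within $\rho$ of $S(b)$.*

*In a stay in $b\ge w$, define the escape as the first time, at least $T_\rho$ after the stay begins, at which $|X-S(b)|\ge\rho$. From $T_\rho$ after the escape until the stay ends, $X$ is within $\rho$ of $\Gamma(b)$.*

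*Proof.* Linearly stable equilibria and cycles have arbitrarily small trapping neighborhoods, uniformly in $b$. These remain trapping under slow drift and small jumps.

Suppose the second claim fails along a sequence with $T_\rho\to\infty$ and $\theta,\sigma\to0$. Centered at the escape, a subsequence converges to a complete orbit of a frozen system, different from $S$. By (H2) this orbit tends to $\Gamma$. The solutions therefore enter a trapping neighborhood in bounded time, a contradiction. The first claim is proved in the same way. ∎

Part (c) follows at once. With one pole, a pause beginning at $b=-w$ reaches a depth at most $2L\theta T_\rho$ in its first $T_\rho$ time units. Afterwards $\dot b\ge\theta/(2L)$, so its length is bounded independently of $\theta$.

For $n=2$ put $v=y_1-y_2=db/d\tau$, and note that $|v'|\le6L$. On bounded $\tau$-intervals, $(b,v)$ has uniformly convergent subsequences as $\theta,\sigma\to0$. By Lemma 1 and averaging over $\Gamma$, every limit satisfies

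$$
b'=v,\qquad v'=\bar u(\tau)-b-2v,\qquad|\bar u|\le L. \tag{5}
$$

Here $\bar u=u_r(b)$ for $b<-w$. For $b>w$, $\bar u=u_r(b)$ before the escape and $\bar u=u_s(b)$ after it. The limiting escape time does not depend on $\rho$, since escapes for different small radii are a bounded time apart.

An inequality that holds with a uniform margin for all these limits also holds for the true solutions when $\theta$ and $\sigma$ are small. We may therefore work with (5), once we know the bias $b_e$ at which the escape occurs.

**Lemma 2.** *Fix $K\ge2$ depending only on $L$, put $D=2\sqrt K$, and fix a small $\eta_1>0$. Suppose that $b$ crosses $-D\delta$ with $v=xv_*$, where $\frac12\le x\le K$, and that $X-S(b)\to0$ there as $\theta\to0$. Take $\eta_0$ small, and then $\theta$ and $\sigma$ small.*

*If $\sigma\le e^{-\kappa/\theta}$, then $b_e\ge(1-\eta_1)\delta\sqrt x$.*

*If $\sigma\ge e^{-\kappa/\theta}$, then $b_e\le(1+\eta_1)\delta\sqrt x$, except with conditional probability at most $C_Fe^{-\eta_1\kappa/\theta}$.*

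*Proof.* Since $\delta/v_*^2=o(1)$, the speed is $xv_*(1+o(1))$ while $|b|\le D\delta$. Counting time from $b=0$, (H4) and (2) give

$$
\theta\int\alpha\,dt=\frac{\kappa b^2}{x\delta^2}\,(1+o(1)). \tag{6}
$$

For the lower bound we use Neishtadt's method [8], keeping track of the constants. The variables $Y=(b/\delta,v/v_*)$ obey $\dot Y=\mu U(Z,Y)$, with $\mu=\theta v_*/\delta$. The function $U$ is analytic and bounded by $C$ for $|Z|<1$ and $Y$ in a fixed complex neighborhood of $|Y_1|\le D$, $|Y_2|\le2K$.

Let $Z_0(Y)$ be the equilibrium, and use the inverse function theorem to define $Z_{k+1}(Y)$ by

$$
f(Z_{k+1},b/r)=\mu E\,(\partial_YZ_k)\,U(Z_k,Y).
$$

Put $\hat\mu=\mu\|E\|\le L\theta\delta/(2\kappa r)$. Then $\|Z_1-Z_0\|\le C\hat\mu$. Shrink the neighborhood by $\ell$ at each step. As long as $\partial_YZ_k$ stays bounded, Cauchy's estimate gives

$$
\|Z_{k+1}-Z_k\|\le C\hat\mu\,(1+1/\ell)\,\|Z_k-Z_{k-1}\|.
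$$

Take $\ell$ to be a large multiple of $\hat\mu$. The factor is then at most $1/2$, and the increments of $\partial_YZ_k$ sum to less than $1$. We can thus make $c/\hat\mu$ steps. The last graph is invariant up to an error $C_Fe^{-c/\hat\mu}$, which is at most $C_Fe^{-2\kappa/\theta}$ because $\delta/r\le\eta_0$.

Let $\xi$ be the deviation from this graph, measured in a norm adapted to the linearization at $S(b)$. While $|\xi|\le\rho$, between jumps,

$$
\frac{d|\xi|}{dt}\le(\alpha+C_F\rho)|\xi|+C_Fe^{-2\kappa/\theta}.
$$

Choose $\rho$ small and apply (6) up to $b=(1-\eta_1)\delta\sqrt x$. The initial deviation is not amplified, since $D^2\ge4x$. Each of the $O(1/\theta)$ jumps, and the error term, is amplified by at most $e^{(1-\eta_1)\kappa/\theta}$. Hence $\xi\to0$ on this interval, which proves the lower bound.

For the upper bound, select the first jump occurring at least $T_\rho$ after $b$ passes $w$, and condition on all other jumps. Suppose that two values $\zeta,\tilde\zeta$ of this jump both postpone the escape beyond $(1+\eta_1)\delta\sqrt x$.

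Let $\Delta_u$ be the unstable component of the difference between the two values of $X-S(b)$. Let $\Delta_c$ collect the stable component and the difference of the filter states. Later jumps cancel in these differences. In adapted norms,

$$
\frac{d|\Delta_u|}{dt}\ge\alpha|\Delta_u|-C_F\rho\,(|\Delta_u|+|\Delta_c|),\qquad
\frac{d|\Delta_c|}{dt}\le C_F\rho\,(|\Delta_u|+|\Delta_c|). \tag{7}
$$

Here $\alpha\ge\alpha'w/2$. For small $\rho$, a cone $|\Delta_c|\le C_F|\Delta_u|$ containing $\mathbf e$ is therefore invariant. By (6), $|\Delta_u|$ grows by at least $e^{(1+\eta_1)\kappa/\theta}$, while it remains bounded. Thus $|\zeta-\tilde\zeta|\le C_Fe^{-\eta_1\kappa/\theta}$, which gives the probability bound. ∎

Inequalities (7) hold for all $b\ge w$ and any $n$, with $\alpha$ replaced by a positive constant. So at most one point on each line parallel to $\mathbf e$ stays forever near $S(b)$ with $b\ge w$. By Fubini's theorem, failure to escape has probability zero if $\sigma>0$. If $\sigma=0$, it occurs on a null set of initial data, because preimages of null sets under the flow are null. We discard these cases.

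*Proof of Theorem 1(a) and (b).* We follow the speed $xv_*$ at successive upward crossings of $b=-D\delta$, and write $x_+$ for the value after $x$. At rest and for small $b$, $v'=m_+-2v+o(1)$. The first crossing therefore has $x^2\ge\frac12-o(1)$, and in case (b) also $x^2\le3+o(1)$.

We show that $x\ge\frac12$ implies $x_+>\frac12$. Put $a_1=Av_*^2$, where the large constant $A$ is chosen next.

Suppose first that $b$ reaches $a_1$. If the escape has not yet occurred, then $u\ge1/(2L)>a_1$ keeps $y_1,y_2\ge a_1$ until it does, however long that takes. We apply (5) from the later of these two events. Then $b$ returns to $w$ in bounded slow time.

On the descent $v'\le-1/L-2v$, so the speed at $b=w$ is at least $c\sqrt{a_1}$. Since $|v'|\le6L$, the bias falls below $-ca_1$. On the ascent $v'\ge1/L-2v$, so $x_+v_*\ge c\sqrt{a_1}$. Choose $A$ so that this gives $x_+\ge1$. Then choose $K$ so that $x\ge K$ forces $b$ to reach $a_1$. Both constants depend only on $L$.

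Suppose now that $b$ stays below $a_1$, so that $x\le K$. Over the whole cycle $b=O(v_*^2)$ and $v=O(v_*)$, hence $|b|\le\sqrt\delta$. By (3), the acceleration is $m_++o(1)$ at rest and $-m_-+o(1)$ during the burst. The window is crossed monotonically in each direction.

Let $u_0=u_r$ for $b<w$ and $u_0=u_s$ for $b\ge w$, and define

$$
W=\tfrac12v^2+\int_0^b\big(\tilde b-u_0(\tilde b)\big)\,d\tilde b,\qquad W'=-2v^2+v\,(\bar u-u_0).
$$

The last term is nonzero only in the window and between $b=w$ and the escape. Integration over a cycle gives

$$
\tfrac12v_*^2(x_+^2-x^2)=(m_++m_-+o(1))\,b_e+O(w)-2\int v^2d\tau . \tag{8}
$$

The dynamics in the window, however chaotic, enters only through the term $O(w)=o(\delta)$.

The damping integral is $O(v_*^3)=O(\delta)$, so $x_+>x$ if $b_e/\delta$ exceeds a large constant. Otherwise $b(\tau)$ consists, to leading order, of two parabolic arcs, and

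$$
2\int v^2d\tau=\frac43(xv_*)^3\Big(\frac1{m_+}+\frac1{m_-}\Big)(1+o(1))=(m_++m_-)\,\delta x^3(1+o(1)).
$$

Equation (8) becomes

$$
x_+^2-x^2=h\Big[\frac{b_e}\delta-x^3+o(1)\Big],\qquad h=\frac{2(m_++m_-)\delta}{v_*^2}=o(1). \tag{9}
$$

By Lemma 2, the bracket has a positive lower bound for $\frac12\le x\le\frac34$. For $x\ge\frac34$ we have $x_+\ge x-o(1)$. Thus $x_+>\frac12$ in all cases, with a uniform margin.

In every burst and every pause, $y_1=b+v$ varies by at least $cv_*$, while $|y_1'|\le2L$. Each therefore lasts at least $cv_*/\theta$. This proves (a).

In case (b), both bounds of Lemma 2 apply. For $x\le2$ and $A$ large, $b$ stays below $a_1$, and the bracket in (9) equals $\sqrt x-x^3+O(\eta_1)$. Within $O(1/(h\eta_1))$ cycles, $x$ enters an $O(\eta_1)$ neighborhood of $1$ and stays there. The two arcs then last $2v_*/m_-$ and $2v_*/m_+$ in slow time, with relative error $O(\eta_1)$. Take $\eta_1$ small compared with $\eta$, and sum the failure probabilities over the cycles. Substituting $\kappa=\theta\ln(1/\sigma)$ gives (4). ∎

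We now turn to the laser model of [3,4]:

$$
\begin{aligned}
\dot x_1&=k_0x_1(x_2-1-k_1\sin^2x_6),\\
\dot x_2&=-\gamma_1x_2-2k_0x_1x_2+gx_3+x_4+p_0,\\
\dot x_3&=-\gamma_1x_3+gx_2+x_5+p_0,\\
\dot x_4&=-\gamma_2x_4+gx_5+z(x_2+p_0),\\
\dot x_5&=-\gamma_2x_5+gx_4+z(x_3+p_0),\\
\dot x_6&=-\beta\,[x_6+B_0+R\phi\,(y-\bar y)-Rx_1].
\end{aligned} \tag{10}
$$

The intensity is $x_1$, the populations are $x_2,\dots,x_5$, and the modulator voltage is $x_6$. The signal $y$ is the filtered intensity, and we treat $\bar y$ as a constant offset.

**Theorem 2.** *Keep $k_0,k_1,z,\beta,\gamma_1,\gamma_2$ at the values in Table I of [3]. For every sufficiently small gain $\phi>0$ there is an $L$ with the following property. For each $\eta_0>0$, one can choose $g,p_0,R,B_0$ and $\kappa$ so that (10) satisfies (H1)–(H4) and (3), with the noise acting on the pump. In particular, (10) bursts with a two-pole filter.*

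*Proof.* The tabulated values satisfy $\gamma_1-z=\gamma_2-1=:\gamma>0$. Fix $p\in(0,\frac12)$. For small $\epsilon$ and much smaller $\chi$, set

$$
\lambda=\epsilon k_0k_1\chi^2,\quad g=\gamma-\lambda,\quad p_0=\lambda(1+k_1\chi^2p),\quad R=\frac{k_0}{(1+z)k_1\lambda\chi}.
$$

Write $Rx_1=\chi s$, $x_6=\chi q$, $B_0+R\phi(y-\bar y)=\chi B$ and

$$
(x_2,x_3,x_4,x_5)=(1+k_1\chi^2N)(1,1,z,z)+k_1\chi^2d,
$$

where the components of $d$ sum to zero. With $\lambda t$ as the new time, (10) becomes

$$
\begin{aligned}
\epsilon\dot s&=s\,(N+d_1-\chi^{-2}\sin^2\chi q), &\dot N&=p-N-sx_2,\\
\lambda\dot q&=-\beta(q+B-s), &\lambda\dot d&=\mathcal Ld-\lambda sx_2\mathbf e_0 .
\end{aligned} \tag{11}
$$

Here $\mathbf e_0$ is a constant vector, and $\mathcal L$ has the negative eigenvalues $-\gamma-g$ and $-(1+z+\gamma)\pm g$. The pump acts along $N$. For $\chi\to0$ the reduced system is

$$
\epsilon\dot s=s\,[N-(s-B)^2],\qquad\dot N=p-N-s. \tag{12}
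$$

For $B$ near $p$, the function $G(s)=s+(s-B)^2-p$ factors as $(s-s_*)\Lambda$, where $s_*>0$, $\Lambda=s+\Lambda_0$ and $\Lambda_0=1+s_*-2B>0$. The only equilibrium with $s>0$ has $s=s_*$.

Put $\nu=B-s_*$, so that $B-p=\nu-\nu^2$. The Jacobian has trace $2s_*\nu/\epsilon-1$ and determinant $s_*(1-2\nu)/\epsilon$. The Hopf point is therefore $B_H=p+O(\epsilon)$. We take

$$
b=B-B_H,\qquad r=\sqrt\epsilon,\qquad\delta=\eta_0r,\qquad w=\eta_0\delta .
$$

The quantity $\psi=N+\epsilon\ln s$ obeys $\dot\psi=-G$. It follows that the compact region $s\le2$, $-2\le N\le1$, $\psi\ge-3$ is strictly trapping.

Let $b\le-w$, so that $\nu<0$. We exclude cycles by Filippov's comparison [12]. Define

$$
\Omega(s)=\int_{s_*}^s\frac{G(\tilde s)}{\tilde s}\,d\tilde s,\qquad\Phi(s)=(s-B)^2+\epsilon\ln s .
$$

Along orbits, $\epsilon\,d\Omega/d\psi=\Phi-\psi$. Suppose $\Omega(s_-)=\Omega(s_+)$ with $s_-<s_*<s_+$. Since $\Lambda/s$ decreases, $s_-+s_+>2s_*>2B$, and hence $\Phi(s_+)>\Phi(s_-)$.

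A cycle would consist of a right and a left arc over the same $\psi$-interval. The difference of their $\Omega$-values vanishes at both ends. It increases near both ends, because $\Phi'(s_*)>0$, and it has positive derivative at every interior zero. This is impossible. By the Poincaré–Bendixson theorem, the equilibrium attracts the whole region.

Now let $b\ge w$, so that $\nu/\epsilon\to\infty$. In this part $o(1)$ refers to $\epsilon\to0$. We show that the canard explosion [13] is already complete. The variable $P=1+2\dot s/\Lambda$ satisfies exactly

$$
\epsilon\dot P=-2s(s-s_*)P+(P-1)J,\qquad J=2s\nu-\epsilon+\frac{\epsilon\Lambda_0(P-1)}{2s}. \tag{13}
$$

For $P>0$ this gives

$$
\frac d{dt}\Big[\epsilon(P-1-\ln P)+\int_{s_*}^s\frac{4\tilde s(\tilde s-s_*)}{\tilde s+\Lambda_0}\,d\tilde s\Big]=\frac{(P-1)^2}P\,J .
$$

Fix any small $s_1>0$. For $s\ge s_1/2$ and $P\ge0$ we have $J>0$, so $P=0$ is crossed only downward. A cycle contained in $s\ge s_1/2$ would thus have $P>0$ throughout, and the bracket would increase along it. Hence every cycle goes below $s_1/2$.

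When the cycle comes back, $N\ge(B-s_1/2)^2$, and this bound persists while $s\le s_1$. The fast motion then carries $s$ beyond $B+p/2$. At the next maximum of $s$, $P=1$.

For bounded $P$ and $s\ge s_1$, (13) reads $\epsilon\dot P=2s[(B-s)P-\nu]+O(\epsilon)$. So, for any fixed $P_0>0$, we have $\epsilon\dot P\le-s\nu$ in both regions

$$
\{s\ge B,\ 0\le P\le1\},\qquad\{s_1\le s\le B,\ -P_0\le P\le0\}.
$$

The first bound makes $P$ negative in a time $o(1)$. From then on $\dot s\le-\Lambda/2$, down to $s_1$. The second bound, with $P_0$ arbitrarily large, shows that the fall from $B$ to $s_1$ takes a time $o(1)$.

At the start of this fall $N=\epsilon\dot s/s<0$. Also $N\ge-o(1)$ on the cycle: $N$ decreases only where $s>p-N$, and any fixed negative $N$ drives $s$ below $p$ in a time $O(\epsilon)$. The dark stage $s<s_1$ therefore starts at $N=o(1)$.

Up to errors $O(s_1)+o(1)$, this stage has $N=p(1-e^{-t})$ and $\epsilon\,d\ln s/dt=N-B^2$. It ends at the positive root $t_1$ of

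$$
(p-B^2)\,t_1=p\,(1-e^{-t_1}).
$$

The orbit then jumps to the attracting branch $s=B+\sqrt N$ and slides down to $s=B$. It cannot linger there, because $\dot s\le-\Lambda/2$.

Letting $s_1\to0$, we find that the period and the mean of $N$ converge uniformly to positive continuous functions of $B\ge p$. Call the second one $\bar N(B)$.

In the coordinates $(\ln s,N)$ the divergence is $-1-2s(s-B)/\epsilon$. Its integral is dominated by the slide and is negative. All cycles are therefore linearly stable. They are nested around the repelling equilibrium, so there is exactly one. This proves (H2) for (12).

The mean of $s$ is $p-\bar N(B)+o(1)$ on the cycle and $p-\nu^2$ at rest. Choose $B_0$ so that $u=\phi\,[s-p+\bar N(p)/2]$, and take $I=[-2\phi,2\phi]$. For small $\phi$, (H3) holds with $L$ independent of $\epsilon$ and $\eta_0$. The last condition in (3) holds once $\epsilon$ is small.

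It remains to return to (11), with $\epsilon$ fixed and $\chi\to0$. Thicken the planar region by $|q+B-s|\le\rho_0$ and $|d|\le\rho_0$, using a norm adapted to $\mathcal L$ and a small $\rho_0$ independent of $\epsilon$. This gives $Q(b)$.

By Fenichel's theorem [14], all complete orbits in $Q(b)$ lie on an attracting surface whose flow converges smoothly to (12). The phase portraits found above are structurally stable, so (H2) and (H3) persist. The stable eigenspace tends to the $(q,d)$ directions, so it does not contain the pump direction.

For (H4), measure the deviations of $s,q$ from $S(0)$ in units of $\sqrt\epsilon$, and those of $N,d$ in units of $\epsilon$. Take $E=\mathrm{diag}(\sqrt\epsilon,\sqrt\epsilon,\lambda,\lambda,\lambda,\lambda)$. As $\chi$ and then $\epsilon$ tend to zero, $f$ converges on the complex unit ball to

$$
\big(p\,(Z_N+Z_{d_1}-Z_q^2),\ -Z_s,\ -\beta(Z_q+b/r-Z_s),\ \mathcal LZ_d\big),
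$$

whose Jacobian at the origin is invertible. The trace and determinant above show that the pair is complex for $|b|\le r$, with $\alpha'\sim p/\epsilon$ and $d^2\alpha/db^2=O(1/\epsilon)$. Thus (H4) holds with $L$ independent of $\epsilon$. ∎

In this regime the intensity falls almost to zero between spikes. The modulation in Theorem 1(b) has relative size $O(\epsilon^{1/3})$, so the spikes in a burst become evenly spaced as $\epsilon\to0$.

The regime does not include the operating point of [3]. That point corresponds to $p\simeq0.42$, $\epsilon\simeq0.002$ and $\chi\simeq0.25$, and we have not established the hypotheses there. The lasers of Theorem 2 are nearly planar, and we do not claim that they are chaotic.

Shilnikov chaos is nonetheless within the scope of Theorem 1, as a construction shows. Take one of these lasers at $b=w/2$, where $S$ is a saddle focus whose contraction exceeds its expansion. Both invariant manifolds leave the ball $|Z|\le1$ inside $Q$. Join them by redefining $F$ in a thin tube outside the ball, for $b$ near $w/2$ only. No hypothesis is affected, and a generic such loop is accompanied by horseshoes [15].

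The balance (9) also shows the price of using only two poles. If $\sigma$ is small but fixed as $\theta\to0$, the argument based on (7) gives $b_e\le2w$ with high probability. The gain term in (9) is then negligible, and $x$ falls below $\frac12$. A third pole removes this sensitivity, through the oscillation familiar from third-order relay loops [16]. For small noise, this turns the robustness observed in [3] into a theorem.

**Theorem 3.** *Assume (H1)–(H3), $n=3$, and $w\le w_0(L)$, for a suitable $w_0(L)>0$. There are $\theta_0,\sigma_0>0$ such that, for all $\theta\le\theta_0$ and $0\le\sigma\le\sigma_0$, the system bursts when started with all $y_j\le-1/(2L)$. The exceptional null sets are as in Theorem 1(a).*

*Proof.* We use the slow limit as before. Put $Y_j=y_j-w$ and fix a small $v_0$ depending only on $L$. Suppose that $Y_1,Y_2\ge v_0$ and $Y_3\ge0$. These inequalities persist until the escape, which we place at $\tau=0$.

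The function $\Pi=e^\tau Y_3$ satisfies $\Pi'=e^\tau Y_2$, $\Pi''=e^\tau Y_1$ and $e^\tau/L\le-\Pi'''\le2Le^\tau$. Its first positive zero $\tau_1$ therefore lies between $c\sqrt{v_0}$ and $C$. Integration by parts gives

$$
\begin{aligned}
-\tau_1\Pi'(\tau_1)&=\tau_1\Pi'(0)+2\Pi(0)+\int_0^{\tau_1}\tau(\tau_1-\tau)|\Pi'''|\,d\tau,\\
-\tau_1\Pi''(\tau_1)&=\Pi'(0)-\Pi'(\tau_1)+\int_0^{\tau_1}\tau|\Pi'''|\,d\tau .
\end{aligned}
$$

Hence, at $\tau_1$,

$$
-Y_2\ge v_0e^{-\tau_1}+c\tau_1^2\ge(1+c')v_0,\qquad -Y_1\ge c\tau_1\ge2v_0,
$$

with $c'>0$ depending only on $L$. For $w\ll v_0^2$ the window is crossed in slow time $O(w/v_0)$, and the mirror image of the starting inequalities holds at $b=-w$. The same computation with reversed signs covers each pause, including the initial one, and closes the induction. ∎

These results suggest a possibility for neurons. Calcium accumulation followed by the activation of a potassium conductance is, in its linear range, a two-stage negative feedback. In a quiet cell with an abrupt Hopf onset, such a chain might produce bursts with neither bistability nor slow positive feedback. The two exponents in (4) would identify this mechanism.

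In conclusion, two is the least number of low-pass poles that can sweep a spiking system back and forth across a narrow chaotic window. The delayed escape from the saddle focus supplies the energy, and its balance with the filter damping fixes the burst length, the pause and the period. A third pole is not needed to create the bursts, but it protects them against noise of fixed amplitude.

---

[1] J. Rinzel, in *Mathematical Topics in Population Biology, Morphogenesis and Neurosciences*, Lecture Notes in Biomathematics **71** (Springer, 1987), p. 267.

[2] E. M. Izhikevich, Int. J. Bifurcation Chaos **10**, 1171 (2000).

[3] R. Meucci, A. Di Garbo, E. Allaria and F. T. Arecchi, Phys. Rev. Lett. **88**, 144101 (2002); arXiv:nlin/0109020.

[4] A. N. Pisarchik, R. Meucci and F. T. Arecchi, Eur. Phys. J. D **13**, 385 (2001).

[5] J. G. Freire, R. Meucci, F. T. Arecchi and J. A. C. Gallas, Chaos **25**, 097607 (2015).

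[6] I. Franović, S. Yanchuk, S. Eydam, I. Bačić and M. Wolfrum, arXiv:2001.07650.

[7] A. Fyon *et al.*, arXiv:2611.08045.

[8] M. A. Shishkova, Dokl. Akad. Nauk SSSR **209**, 576 (1973); A. I. Neishtadt, Differ. Equations **23**, 1385 (1987); **24**, 171 (1988); arXiv:2606.07662.

[9] S. M. Baer, T. Erneux and J. Rinzel, SIAM J. Appl. Math. **49**, 55 (1989).

[10] J. Su, J. Rubin and D. Terman, Nonlinearity **17**, 133 (2004); N. Berglund and B. Gentz, *Noise-Induced Phenomena in Slow-Fast Dynamical Systems* (Springer, 2006).

[11] L. Holden and T. Erneux, J. Math. Biol. **31**, 351 (1993).

[12] A. F. Filippov, Mat. Sb. **30**, 171 (1952).

[13] M. Krupa and P. Szmolyan, J. Differential Equations **174**, 312 (2001).

[14] N. Fenichel, J. Differential Equations **31**, 53 (1979).

[15] L. P. Shilnikov, Math. USSR Sb. **10**, 91 (1970).

[16] K. H. Johansson and A. Rantzer, in *Proceedings of the 13th IFAC World Congress* (1996), p. 1937.
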